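\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\overline{\mathbb F}}
\newcommand{\A}{\mathbf A}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Unimodular rows over a finite field]
{Unimodular rows of length $d$ on affine $d$-folds over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite field of odd characteristic, we classify the unimodular rows of
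length $d$ on a smooth affine variety of dimension $d\geq 3$. For $d\geq 4$ we
assume that there is a normal crossings compactification with ample boundary,
and the elementary orbits then form the second homology group of the dual
complex of the boundary. In all these cases there are only finitely many
stably free modules of rank $d-1$.
\end{abstract}

\maketitle

Let $A$ be a commutative ring. A row $(a_1,\dots,a_n)$ of elements of $A$ is
unimodular if its entries generate the unit ideal. The group $GL_n(A)$ acts on
the set $\Um_n(A)$ of such rows, and so does its subgroup $E_n(A)$ generated by
the elementary matrices. The kernel of the map $A^n\to A$ defined by a
unimodular row is a stably free module of rank $n-1$. Two rows have isomorphic
kernels exactly when they lie in the same $GL_n(A)$-orbit.

Suppose that $X=\operatorname{Spec}A$ is a smooth connected variety of dimension
$d\geq 3$ over a finite field $\F$. By a theorem of Vaserstein
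\cite[Cor.~17.3]{VS}, $E_n(A)$ is transitive on $\Um_n(A)$ for $n\geq d+1$, so
that stably free modules of rank at least $d$ are free. The first length to be
understood is therefore $n=d$.

Over an algebraically closed field in which $(d-1)!$ is invertible, Fasel, Rao
and Swan \cite{FRS} proved that stably free modules of rank $d-1$ are free.
Further results on rows of length $d$ over the algebraic closure of a finite
field are in \cite{KSh,Sh}. Over $\F$ itself the theorem of \cite{FRS} fails:
a construction of Mohan Kumar \cite{MK} yields smooth affine threefolds with
non-free stably free modules of rank $2$ (see \cite[\S 3]{Sy}). There remains
the problem of describing $\Um_d(A)/E_d(A)$, and first of all of deciding
whether this set is finite. This is an unstable counterpart of Bass's finite
generation problem for $K_1$. As far as we know, it was open already for
threefolds.

We call $(Y,D)$ a \emph{good compactification} of $X$ if $Y$ is smooth,
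projective and connected, $D=\bigcup D_i$ is a strict normal crossings divisor
which is the support of an ample effective divisor, and $X=Y\setminus D$. The
dual complex $\Delta(D)$ has one cell of dimension $r$ for each connected
component of an intersection of $r+1$ of the $D_i$. Components are taken over
$\F$, not over its algebraic closure.

In this paper, for $\F$ of odd characteristic, we prove the following.

\smallskip
(i) If $d=3$, then $\Um_3(A)/E_3(A)$ is finite and is identified with the
higher Chow group $CH_0(X,1)$ (Theorem \ref{three}).

(ii) If $d\geq 4$ and $X$ has a good compactification $(Y,D)$, then
$$\Um_d(A)/E_d(A)\simeq H_2(\Delta(D),\Z),$$
and this group is finite (Theorem \ref{higher}).

(iii) In both cases, the isomorphism classes of stably free modules of rank
$d-1$ form a finite abelian group killed by $(d-1)!$ (Corollary \ref{modules}).

(iv) For each $d\geq 4$ there is a torus of dimension $d$ over $\F$ with
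exactly two such classes (Proposition \ref{torus}).
\smallskip

We do not treat characteristic $2$. For $d\geq4$ we are not able to dispense
with the good compactification, whose existence would follow from resolution
of singularities in Hironaka's form.

The passage from dimension $d$ to dimension $3$, and from there to Hermitian
$K$-theory, follows the plan of \cite{FRS}. The link with the dual complex comes
from the work of Jannsen--Saito \cite{JS} and Kerz--Saito \cite{KeS} on Kato's
conjecture. Their results concern finite coefficients. To use them we need to
know that $CH_0(Y,1)$ is torsion for $Y$ smooth and projective. This is
predicted by Parshin's conjecture. Knowing no published proof, we give one in
\S 2. It is an averaging argument in the spirit of Garland's method \cite{Ga}
and of Chung's work on generators of finite fields \cite{Ch}.

We write $p$ for the characteristic of $\F$ and $\FF$ for an algebraic closure.
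For a scheme $V$ of finite type over a field, $CH_0(V,1)$ is the homology of the
complex
$$\bigoplus_{\dim x=2}K_2(k(x))\to\bigoplus_{\dim x=1}k(x)^*\to
\bigoplus_{\dim x=0}\Z$$
given by tame symbols and divisors. If $V$ is smooth of dimension $d$, this is
$H^{d-1}(V,\K_d)$, where $\K_d$ is the unramified Milnor $K$-theory sheaf. The
last coordinate axis, with the function $x_d$, defines a generator $\xi$ of
$H^{d-1}(\A^d\setminus 0,\K_d)=\Z$. A row $v\in\Um_d(A)$ is a morphism
$X\to\A^d\setminus0$, and $v\mapsto v^*\xi$ defines a map
$$\psi:\Um_d(A)/E_d(A)\to CH_0(X,1).$$

\section{Known results}

We write $KH_a(V,\Z/n)$ for the Kato homology of a separated $\F$-scheme $V$ of
finite type. It is the homology of the Gersten complex whose term of degree $a$
is $\bigoplus_{\dim x=a}H^{a+1}(k(x),\Z/n(a))$. The symbol $\vee$ denotes the
Pontryagin dual.

\begin{prop}\label{kato}
Let $n\geq1$ be any integer.

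\textup{(i)} There is a long exact sequence, natural in $n$,
$$KH_{i+2}(V,\Z/n)\to CH_0(V,i;\Z/n)\to H^{i+1}_c(V,\Z/n)^\vee
\to KH_{i+1}(V,\Z/n).$$

\textup{(ii)} If $Y$ is smooth and projective, then $KH_a(Y,\Z/n)=0$ for
$1\leq a\leq4$.

\textup{(iii)} If moreover $Y$ is connected and $D\subset Y$ is a strict normal
crossings divisor, then
$KH_a(Y\setminus D,\Z/n)=\widetilde H_{a-1}(\Delta(D),\Z/n)$ for $a\leq4$.
\end{prop}

\begin{proof}
For (i), see \cite[\S 6]{JS}, \cite[\S 9]{KeS} and the duality theorem of
\cite{Ge}. Statement (ii) is in \cite{JS} and \cite[Thm.~8.1]{KeS}. In degrees
$a\leq4$ it is known also when $p$ divides $n$. Let $D^{(s)}$ be the disjoint
union of the $s$-fold intersections of the $D_i$, with $D^{(0)}=Y$. Localization
gives a spectral sequence
$E^1_{s,b}=KH_b(D^{(s)},\Z/n)\Rightarrow KH_{s+b}(Y\setminus D,\Z/n)$. Its row
$b=0$ is the augmented chain complex of $\Delta(D)$, and the rows
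$1\leq b\leq4$ vanish by (ii). This gives (iii).
\end{proof}

\begin{lem}\label{affine}
Let $V$ be smooth, connected and affine of dimension $m$ over $\F$. Assume that
$n$ is prime to $p$, or that $V$ has a good compactification. Then
$H^j_c(V,\Z/n)=0$ for $j<m$.
\end{lem}

\begin{proof}
Away from $p$, use Artin's vanishing theorem and Poincar\'e duality over $\FF$,
followed by the Hochschild--Serre spectral sequence. At $p$ we may take $n=p$.
Let $E$ be an ample effective divisor on $Y$ with support $D$. The extension of
$\Z/p$ by zero is the kernel of the Artin--Schreier endomorphism of
$\mathcal O_Y(-eE)$, which is surjective in the \'etale topology. For large
$e$ we have $H^j(Y,\mathcal O_Y(-eE))=0$ for $j<m$.
\end{proof}

\begin{lem}\label{points}
Let $x$ be a closed point of a smooth affine $\F$-variety $V$ of dimension
$m\geq1$. The push-forward maps from $k(x)^*$ to $K_1(V)$ and to
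$H^m(V,\K_{m+1})$ are zero. In particular $H^m(V,\K_{m+1})=0$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.2]{P1}, $x$ lies on a smooth closed curve $C\subset V$. Both
maps factor through $SK_1(C)=H^1(C,\K_2)$, which vanishes by \cite{BMS}.
\end{proof}

\begin{prop}\label{homotopy}
Let $p$ be odd and let $X=\operatorname{Spec}A$ be smooth and connected of
dimension $d\geq3$ over $\F$.

\textup{(i)} The set $\Um_d(A)/E_d(A)$ is the set $[X,\A^d\setminus0]$ of
morphisms in the $\A^1$-homotopy category.

\textup{(ii)} The map $\psi$ is surjective.

\textup{(iii)} If $\psi(v)=\psi(v')$, then $v$ and $v'$ have the same class in
$[U,\A^d\setminus0]$, where $U$ is the complement of some finite set of closed
points.

\textup{(iv)} If $d\geq4$, then $\Um_d(A)/E_d(A)$ is an abelian group, with
neutral element $(1,0,\dots,0)$, and $\psi$ is a homomorphism.
\end{prop}

\begin{proof}
Statement (i) combines \cite[Thm.~2.1]{Fa} and \cite[\S 4.2]{AHW}.

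We use Morel's results \cite{Mo}, which hold over finite fields by \cite{HK}.
The space $\A^d\setminus0$ is $(d-2)$-connected. Its homotopy sheaf in degree
$d-1$ is $\K^{MW}_d$, an extension of $\K_d$ by the power $\mathbf I^{d+1}$ of
the fundamental ideal. The residue field of a point of dimension $a$ of $X$ has
$2$-cohomological dimension $a+1$. The Milnor conjecture on quadratic forms
therefore gives $H^{d-a}(X,\mathbf I^{d+1})=KH_a(X,\Z/2)$. For $a=0,1$ this
group is a quotient of $H^a_c(X,\Z/2)^\vee=0$. Hence
$$H^{d-1}(X,\K^{MW}_d)=H^{d-1}(X,\K_d).$$
Since $X$ has Nisnevich cohomological dimension at most $d$, the Postnikov tower
shows that $[X,\A^d\setminus0]$ surjects onto this group. It also shows that the
fibres are the orbits of an action of $H^d(X,\pi_d^{\A^1}(\A^d\setminus0))$,
compatible with restriction to open subsets. By the Gersten resolution, each
element of the latter group is supported on finitely many closed points. This
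proves (ii) and (iii).

If $d\geq4$, then $d\leq2d-4$. By Morel's Freudenthal theorem,
$[X,\A^d\setminus0]$ is then unchanged by simplicial stabilization, through
which $\psi$ factors. This gives (iv); see \cite[\S 1]{AF}.
\end{proof}

\section{Projective varieties over $\FF$}

In this section $k=\FF$, and curves are closed and integral.

\begin{theo}\label{torsion}
Let $Y$ be a smooth connected projective $k$-variety of dimension at least $2$.
Then $CH_0(Y,1)$ is a torsion group.
\end{theo}

We begin with a count. Let $S$ be a smooth connected projective surface and $L$
the fifth power of a very ample line bundle. Thus every subscheme of length at
most $6$ imposes independent conditions on $|L|$. Fix a finite field of
definition for $S$ and $L$, and let $\F_q$ run through its finite extensions.
Put $N=\dim|L|$. Let $\HH$ be the set of smooth members of $|L|$, and $\HH_q$
the set of those defined over $\F_q$. We say that $H\in\HH_q$ \emph{splits} a
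smooth curve $C$ if it meets $C$ transversally and only in $\F_q$-points.

\begin{lem}\label{count}
Let $C_1,\dots,C_r$, with $0\leq r\leq2$, be distinct smooth curves on $S$
defined over $\F_q$. Let $Z\subset S(\F_q)$ have at most two elements, and put
$n_i=L\cdot C_i-|Z\cap C_i|$. The number of $H\in\HH_q$ which contain $Z$ and
split all the $C_i$ is
$$\frac{q^{N-|Z|}}{\prod_i n_i!}\,\bigl(1+O(q^{-1/2})\bigr).$$
The implied constant depends only on $S$, $L$ and the degrees $L\cdot C_i$.
\end{lem}

\begin{proof}
Let $P\subset|L|$ be the space of members containing $Z$. Let $P^0$ be the dense
open subset of those which are smooth and transversal to the $C_i$. Over $P^0$,
the points of $(H\cap C_i)\setminus Z$ form an \'etale cover of degree $n_i$. We
claim that the joint geometric monodromy group is $\prod_i\mathfrak S_{n_i}$.

Two distinct points of $C_i\setminus Z$ impose independent conditions on $P$.
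So the variety of members with two such points marked is irreducible, and the
monodromy is $2$-transitive on the $i$-th cover. Now choose
$z\in C_i\setminus Z$ not on the other curve. A general member of $P$ tangent to
$C_i$ at $z$ has contact exactly $2$ there. It is transversal to the curves
everywhere else, because a further tangency costs one condition at a point of
$Z$ and two conditions at any other point. The incidence variety in
$P\times(C_i\setminus Z)$ is a projective bundle over $C_i\setminus Z$, hence is
smooth. The inertia group at this member thus acts by a transposition on the
$i$-th cover and trivially on the other. The claim follows.

The members of $P^0$ together with orderings of the sets
$(H\cap C_i)\setminus Z$ therefore form a geometrically integral variety of
dimension $N-|Z|$. These varieties lie in a bounded family, and the Lang--Weil
estimate gives the result.
\end{proof}

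Let $Y$ be as in the theorem, and let
$$\varphi:\bigoplus_{C\subset Y}k(C)^*\to\R$$
be a homomorphism which kills all tame symbols. As $k^*$ is torsion, the
restriction of $\varphi$ to $k(C)^*$ depends only on divisors. For each smooth
curve $C$ we may therefore choose a function $c(C,\cdot):C(k)\to\R$ such that
$$\varphi(C,f)=\sum_z\operatorname{ord}_z(f)\,c(C,z).$$

\begin{prop}\label{local}
There is a function $u:Y(k)\to\R$ such that $c(C,\cdot)-u$ is constant on $C(k)$
for every smooth curve $C\subset Y$.
\end{prop}

\begin{proof}
Suppose first that $Y=S$ is a surface, and keep the notation above. Put
$\delta=L^2$. For distinct smooth curves $C,C'$ set
$$B(C,C')=\sum_{z\in C\cap C'}i_z(C,C')\,\bigl(c(C,z)-c(C',z)\bigr),$$
where $i_z$ is the local intersection number, and extend $B$ bilinearly.
Suppose that $\dv f$ and $\dv g$ have smooth components and none in common.
Applying $\varphi$ to the tame symbol of $\{f,g\}$ gives
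\begin{equation}\label{recip}
B(\dv f,\dv g)=0.
\end{equation}
In particular, for members of $\HH$, the difference $B(H_1,H)-B(H_2,H)$ does
not depend on $H\neq H_1,H_2$. As $B$ is antisymmetric, there is a function $b$
on $\HH$ with $B(H,H')=b(H)-b(H')$. Subtracting the constant $b(H)/\delta$ from
$c(H,\cdot)$, we may assume that
\begin{equation}\label{normal}
B(H,H')=0\qquad\text{for all } H\neq H' \text{ in }\HH .
\end{equation}

\smallskip
\emph{Step 1. For $H\in\HH$, the number $c(H,z)$ depends only on $z$.}

Fix a large $q$. For $H\in\HH_q$ and $z\in H(\F_q)$, let $w(H,z)$ be $c(H,z)$
minus the mean of $c(H',z)$ over the $H'\in\HH_q$ passing through $z$. Put
$\|w\|^2=\sum w(H,z)^2$. It suffices to show that $w=0$ for all large $q$.

Let $s(H,H')$ be $1$ if $H'$ splits $H$ and $0$ otherwise. This function is
symmetric. When $s(H,H')=1$, put $\sigma(H,H')=\sum_{z\in H\cap H'}w(H,z)$. By
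\eqref{normal} we have $\sigma(H,H')=\sigma(H',H)$. So the sums
$$\Sigma_1=\sum_{s(H,H')=1}\sigma(H,H')^2,\qquad
\Sigma_2=\sum_{s(H,H')=1}\sigma(H,H')\,\sigma(H',H)$$
are equal. We estimate them separately. Put $\kappa_j=1/(\delta-j)!$.

Expand $\Sigma_1$ and apply Lemma \ref{count} with $C_1=H$. Up to factors
$1+O(q^{-1/2})$, the coefficient of $w(H,z)^2$ is $\kappa_1q^{N-1}$, and that of
$w(H,z)w(H,z')$ for an ordered pair $z\neq z'$ is $\kappa_2q^{N-2}$. For fixed
$H$ we have
$$\sum_{z\neq z'}w(H,z)w(H,z')\geq-\sum_zw(H,z)^2,\qquad
\Bigl(\sum_z|w(H,z)|\Bigr)^2=O(q)\sum_zw(H,z)^2 .$$
It follows that
\begin{equation}\label{lower}
\Sigma_1\geq\bigl(\kappa_1-O(q^{-1/2})\bigr)\,q^{N-1}\|w\|^2.
\end{equation}

On the other hand,
$$\Sigma_2=\sum_{z,z'\in S(\F_q)}\ \sum_{H,H'\ni z,z'}
s(H,H')\,w(H,z)\,w(H',z').$$
Let $Z=\{z,z'\}$ and $j=|Z|$. Consider the symmetric matrix
$M=(s(H,H')-\kappa_j)$, indexed by the $O(q^{N-j})$ members of $\HH_q$ which
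contain $Z$. By Lemma \ref{count} with $r=0,1,2$, the off-diagonal entries of
$M^2$ are $O(q^{N-j-1/2})$. Its diagonal entries are $O(q^{N-j})$. Hence $M$ has
operator norm $O(q^{N-j-1/4})$. Each $H$ has $O(q)$ rational points. Replacing
$s(H,H')$ by $\kappa_j$ throughout therefore changes $\Sigma_2$ by
$O(q^{N-5/4})\|w\|^2$.

After this replacement the terms with $z=z'$ vanish, since
$\sum_Hw(H,z)=0$. The other terms add up to
$$\kappa_2\sum_{z\neq z'}W(z,z')W(z',z),\qquad\text{where }
W(z,z')=\sum_{H\ni z,z'}w(H,z).$$
Fix $z$. Extend $w(\cdot,z)$ by zero to the space $\P^{N-1}(\F_q)$ of all
rational members of $|L|$ through $z$. This function has sum zero. Counting the
hyperplanes $\Pi$ of that space through one point and through two points, we get
$$\sum_\Pi\Bigl(\sum_{H\in\Pi}w(H,z)\Bigr)^2=q^{N-2}\sum_Hw(H,z)^2 .$$
Distinct points $z'\neq z$ define distinct hyperplanes $\Pi$. Thus
$\sum_{z\neq z'}W(z,z')^2\leq q^{N-2}\|w\|^2$, and altogether
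$\Sigma_2=O(q^{N-5/4})\|w\|^2$. Together with \eqref{lower}, this forces $w=0$
for large $q$.

We may now define $u(z)=c(H,z)$, for any $H\in\HH$ through $z$.

\smallskip
\emph{Step 2. Arbitrary smooth curves on $S$.}

Let $C$ be a smooth curve and let $x,y\in C(k)$. For large $m$, choose a smooth
curve $C'\in|mL-C|$ which avoids $x$ and $y$. Fix $H_0\in\HH$. Apply
\eqref{recip} to the principal divisors $C+C'-mH_0$ and $H-H'$. By
\eqref{normal}, it shows that $B(C+C',H)$ has the same value for all $H\in\HH$
other than $C$, $C'$, $H_0$.

Take $q$ large, so that all these data are defined over $\F_q$. Let $\Gamma$ be
the set of $\F_q$-points lying on exactly one of $C$ and $C'$. It has two parts.
On the first, let $w$ be $c(C,\cdot)-u$ minus its mean. Define $w$ on the second
part in the same way using $C'$. Consider the $H\neq H_0$ in $\HH_q$ which split
$C$ and $C'$ and avoid $C\cap C'$. For these, $\sum_{z\in H\cap\Gamma}w(z)$ is a
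constant $t$. The two exclusions do not affect the estimate of Lemma \ref{count}
for $Z\subset\Gamma$.

Average this identity over the $H$ passing through a given $z\in\Gamma$. By the
lemma, another point $z'$ occurs with frequency
$\lambda q^{-1}(1+O(q^{-1/2}))$, where $\lambda$ depends only on the parts
containing $z$ and $z'$. As $w$ has sum zero on each part, we obtain
$$t=w(z)+O(q^{-1/2})\max|w|\qquad\text{for all }z\in\Gamma .$$
Averaging over $z$ gives $t=O(q^{-1/2})\max|w|$. Hence $w=0$ for large $q$, and
$c(C,x)-u(x)=c(C,y)-u(y)$. This proves the proposition for surfaces.

\smallskip
\emph{Step 3. Higher dimension.}

Let $C,C'\subset Y$ be smooth curves through two points $x,y$. Their union has
finitely many singular points, each of embedding dimension $2$. By \cite{AK} it
lies on a smooth connected surface in $Y$. So $c(C,x)-c(C,y)$ does not depend on
$C$. Any three points of $Y$ lie on a smooth curve, so these differences are of
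the form $u(x)-u(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $\alpha=\sum(C_i,f_i)$ be a cycle. It is enough to show that
$\varphi(\alpha)=0$ for every $\varphi$ as above. Let $\pi:Y'\to Y$ be a sequence
of point blow-ups after which the strict transforms $C_i'$ are smooth. Apply
Proposition \ref{local} on $Y'$ to $\varphi\circ\pi_*$, taking $c(C,\cdot)=0$ for
the curves contracted by $\pi$. Each fibre of $\pi$ is a connected union of
smooth projective varieties, so the resulting function $u$ is constant on it.
Now $\varphi(\alpha)$ is the value of $u$ on the zero-cycle
$\sum\dv_{C_i'}(f_i)$. This zero-cycle has degree $0$ on every fibre of $\pi$,
because $\alpha$ is a cycle. Thus $\varphi(\alpha)=0$.
\end{proof}

\section{Affine varieties over $\F$, $d\geq2$: the group $CH_0(X,1)$}

\begin{prop}\label{finite}
Let $X$ be an affine dense open subset of a smooth connected projective
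$\F$-variety $Y$ of dimension $d\geq2$, and let $D=Y\setminus X$.

\textup{(i)} The group $CH_0(X,1)$ is finite.

\textup{(ii)} If $(Y,D)$ is a good compactification, there is a homomorphism
$H_2(\Delta(D),\Z)\to CH_0(X,1)$ which is surjective for $d=3$ and bijective for
$d\geq4$.
\end{prop}

\begin{proof}
(i) By Theorem \ref{torsion} and a norm argument, $CH_0(Y,1)$ is torsion. It is
therefore a quotient of $CH_0(Y,2;\Q/\Z)$. By Proposition \ref{kato} (i), (ii)
and duality, the latter group embeds into the \'etale cohomology group
$H^{2d-2}(Y,\Q/\Z(d))$, which is finite \cite[Thms.~2 and 3]{CTSS}. So
$CH_0(Y,1)$ is finite. Consider the exact sequence
$$CH_0(Y,1)\to CH_0(X,1)\to CH_0(D)\to CH_0(Y).$$
Since $X$ is affine and $d\geq2$, the proper scheme $D$ is connected. The degree
zero part of $CH_0(D)$ is then finite \cite{KaS}, and (i) follows.

(ii) Proposition \ref{kato} gives an exact sequence
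$$H^3_c(X,\Z/n)^\vee\to H_2(\Delta(D),\Z/n)\to CH_0(X,1;\Z/n)\to
H^2_c(X,\Z/n)^\vee .$$
By Lemma \ref{affine}, the middle map is surjective for $d=3$ and bijective for
$d\geq4$. We pass to the inverse limit over $n$. On the left we get
$H_2(\Delta(D),\Z)\otimes\widehat\Z$. The group $CH_0(X,1;\Z/n)$ is an extension
of $CH_0(X)[n]$ by $CH_0(X,1)/n$. As $CH_0(X)$ is finitely generated \cite{KaS},
its limit is the finite group $CH_0(X,1)$. The assertion follows, because
$H_2(\Delta(D),\Z)$ is finitely generated.
\end{proof}

By resolution of singularities \cite{CP}, part (i) applies to all smooth affine
surfaces and threefolds over $\F$.

\begin{prop}\label{lefschetz}
Let $(Y,D)$ be a good compactification of a variety $X$ of dimension $d\geq4$.
Let $H\subset Y$ be a smooth ample divisor, transversal to all intersections of
components of $D$. Then $CH_0(X\cap H,1)\to CH_0(X,1)$ is injective.
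\end{prop}

\begin{proof}
Consider any smooth projective $Y$ of pure dimension $m$, any strict normal
crossings divisor $D$, possibly empty, and any $H$ as in the statement. We claim
that
$$CH_0(Y\setminus(D\cup H),i;\Z/n)=0\qquad\text{for } i\leq\min(m-2,2).$$
We may assume that $m\geq2$ and that $Y$ is connected. Then $H$ is connected. If
$D$ is empty, the claim follows from Proposition \ref{kato} and Lemma
\ref{affine}, as $\Delta(H)$ is a point. Otherwise write $D=D_1\cup D'$, with
$D_1$ a component and $D'$ the union of the others. In the localization
sequence, our group lies between
$$CH_0(Y\setminus(D'\cup H),i;\Z/n)\quad\text{and}\quad
CH_0(D_1\setminus(D'\cup H),i-1;\Z/n).$$
Both vanish, by induction on $m$ and on the number of components.

The claim with $i=2$ shows that $CH_0(X\cap H,1;\Z/n)\to CH_0(X,1;\Z/n)$ is
injective. Take for $n$ the order of the finite group $CH_0(X\cap H,1)$. This
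group then embeds into $CH_0(X\cap H,1;\Z/n)$, and the proposition follows.
\end{proof}

\section{Affine threefolds over $\F$, $p\neq2$}

\begin{theo}\label{three}
Let $X=\operatorname{Spec}A$ be a smooth connected affine threefold over a finite
field of odd characteristic. The map
$$\psi:\Um_3(A)/E_3(A)\to CH_0(X,1)$$
is bijective, and both sets are finite.
\end{theo}

We write $GW^n_i$ for the higher Grothendieck--Witt groups \cite{Sch}. Thus
$GW^2_1$ is the symplectic $K_1$. The point is to show that classes supported on
closed points vanish, and this already happens on a surface.

\begin{lem}\label{symplectic}
Let $S$ be a smooth connected affine surface over $\F$, with $p$ odd. The
forgetful map $GW^2_1(S)\to K_1(S)$ is injective.
\end{lem}

\begin{proof}
Following the forgetful map by the hyperbolic map gives multiplication by
$h=\langle1,-1\rangle$. In $GW(\F)$ we have $2h=4$. So the kernel is killed by
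$4$. The image lies in $SK_1(S)$. By the Brown--Gersten--Quillen spectral
sequence and Lemma \ref{points}, $SK_1(S)=CH_0(S,1)$, which is finite by
Proposition \ref{finite}. Thus $GW^2_1(S)$ has finite exponent. It now suffices
to show that an element $\alpha$ of the kernel is divisible in $GW^2_1(S)$ by
every power $n$ of $2$.

The residue fields of $S$ have $2$-cohomological dimension at most $3$. By the
Hermitian Quillen--Lichtenbaum theorem \cite{BKSO}, the map from
$GW^2_i(S;\Z/n)$ to its \'etale version is bijective for $i\geq2$ and injective
for $i=1$. Hence $GW^2_1(S)/n$ embeds into $GW^{2,\mathrm{et}}_1(S;\Z/n)$. We are
reduced to showing that
\begin{equation}\label{etale}
GW^{2,\mathrm{et}}_1(S;\Z/n)\to K_1^{\mathrm{et}}(S;\Z/n)
\end{equation}
is injective.

Compare the descent spectral sequences
$E_2^{s,t}=H^s(S,\pi_t)\Rightarrow\pi_{t-s}$ of the two theories. As $S$ is
affine, they are concentrated in $0\leq s\leq3$. By rigidity and \cite{Fr}, the
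stalks of the sheaves $\pi_t$ for $t\geq1$ are the homotopy groups modulo $n$ of
$BSp$ and of $BU$ respectively. For $BSp$ these vanish for $t=1,2,3$, and for
$t=4$ they map isomorphically to those of $BU$. So the source of \eqref{etale}
is $H^3(S,\pi_4)$, and it maps isomorphically to the term $E_2^{3,4}$ for
$K$-theory. The only differential which could hit that term starts from
$E^{0,2}=H^0(S,\mu_n)$. It is zero, since these classes lift to the group $K_2$
with coefficients $\Z/n$ of the field of constants of $S$. Hence \eqref{etale} is
injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By Propositions \ref{homotopy} (ii) and \ref{finite} (i), only injectivity
remains to be proved.

The Vaserstein symbol maps $\Um_3(A)/E_3(A)$ to the elementary symplectic Witt
group $W_E(A)$. It is bijective for a smooth affine threefold over a perfect
$C_1$ field (\cite[Thm.~5.2]{VS}, \cite[Cor.~3.5]{RvdK}). The group $W_E(A)$
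embeds functorially into $GW^3_1(X)$ \cite[\S 4]{FRS}. The universal symbol lives
on the quadric $\sum_{i=1}^3x_iy_i=1$, which is an affine bundle over
$\A^3\setminus0$. We thus obtain a class $\theta\in GW^3_1(\A^3\setminus0)$ such
that $v^*\theta$ determines the orbit of $v$.

Suppose that $\psi(v)=\psi(v')$. Hermitian $K$-theory of smooth schemes is
homotopy invariant and satisfies Nisnevich descent \cite[\S 9]{Sch}. By
Proposition \ref{homotopy} (iii), $v^*\theta-v'^*\theta$ therefore vanishes
outside a finite set. So it is enough to show that, for each closed point $x$,
the map $GW^3_{1,x}(X)\to GW^3_1(X)$ which forgets the support is zero.

By \cite[Thm.~1.2]{P1}, $x$ lies on a smooth principal divisor of $X$. Let $S$
be the component containing $x$. Its normal bundle is trivial. Homotopy purity
and periodicity \cite[\S 9]{Sch} identify $GW^3_{1,x}(X)\to GW^3_{1,S}(X)$ with
$GW^2_{1,x}(S)\to GW^2_1(S)$. The composite of this map with
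$GW^2_1(S)\to K_1(S)$ factors through $K_{1,x}(S)=k(x)^*$, so it is zero by
Lemma \ref{points}. By Lemma \ref{symplectic} the map itself is zero.
\end{proof}

\section{Affine varieties over $\F$, $d\geq4$, $p\neq2$}

\begin{theo}\label{higher}
Let $X=\operatorname{Spec}A$ be a variety of dimension $d\geq4$ over a finite
field of odd characteristic, with a good compactification $(Y,D)$. There are
isomorphisms of finite groups
$$\Um_d(A)/E_d(A)\simeq CH_0(X,1)\simeq H_2(\Delta(D),\Z),$$
the first of which is $\psi$.
\end{theo}

In place of Swan's Bertini theorem, used in \cite{FRS}, we need a statement
which holds over $\F$ and controls the boundary. It comes from Poonen's sieve.

\begin{lem}\label{bertini}
Let $X$ be as in the theorem. Let $C\subset X$ be a reduced closed subscheme,
empty or of pure dimension $1$, and let $a_1\in A$ be invertible on $C$. After
blowing up closed points of the boundary, one can find $a\in A$, equal to $a_1$
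on $C$, whose divisor is $X\cap H$ for some $H$ as in Proposition
\ref{lefschetz}.
\end{lem}

\begin{proof}
Blowing up a closed point of $D$ gives another good compactification. So we may
assume that the closure $\overline C$ meets $D$ transversally, at points where
both are smooth. Let $B$ be the first infinitesimal neighbourhood of
$\overline C\cap D$ in $D$, and let $\mathcal J$ be the ideal of
$\overline C\cup B$. Let $E$ be a very ample effective divisor with support $D$.

For large $e$, the function $a_1$ is a section of $\mathcal O(eE)$ which
vanishes on $D$. Glue its restriction to $\overline C$ with a section over $B$
which vanishes to order exactly one at each point. For large $e$ the result
extends to $Y$, and the extensions $s$ form a coset of $H^0(Y,\mathcal J(eE))$.
Every such $s$ is invertible on $C$. Its divisor is smooth and transversal to $D$
at the points of $\overline C\cap D$.

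It remains to find $s$ with no singular zero on $\Sigma\setminus\overline C$,
for each locally closed stratum $\Sigma$ of $(Y,D)$, including $X$. Choose $s$ at
random in the coset. Put $q=|\F|$ and fix $e_0$ such that $\mathcal J(e_0E)$ is
globally generated. Let $P$ be a closed point of $\Sigma\setminus\overline C$ and
let $m=\dim\Sigma$. If $(m+1)\deg P\leq e-e_0$, then $H^0(Y,\mathcal J(eE))$
surjects onto $\mathcal O_{\Sigma,P}/\mathfrak m_P^2$. In that case $P$ is a
singular zero with probability $q^{-(m+1)\deg P}$. These numbers are less than
$1$ and have a finite sum over all $P$. For any fixed finite set of points, the
events are independent once $e$ is large.

Finally, the probability of a singular zero with $(m+1)\deg P>e-e_0$ tends to
$0$, by the estimate of \cite[Lemma~2.6]{P1} in the form given in
\cite[\S 4]{P2}. That estimate is obtained by fixing an arbitrary section and
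adding to it $g\cdot(g_0^p+\sum g_i^pt_i)$. Here $g$ is a section of
$\mathcal J(e_0E)$ invertible on a chart of $\Sigma$ with coordinates $t_i$, and
the $g_i$ are random polynomials. It is uniform in the fixed section, and so it
applies to our coset.

A suitable $s$ therefore exists for large $e$. We take $H=\dv s$, and for $a$
the section $s$ regarded as a function on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
By Propositions \ref{homotopy} and \ref{finite}, it suffices to show that a row
$v=(a_1,\dots,a_d)$ with $\psi(v)=0$ lies in the trivial orbit. We argue by
induction on $d$. The case $d=3$ is contained in Theorem \ref{three}.

By prime avoidance, after adding multiples of $a_1$ to the other entries, we may
assume that the reduced scheme $C$ defined by $a_2=\dots=a_d=0$ is empty or of
pure dimension $1$. Take $a$ and $H$ as in Lemma \ref{bertini}. The row
$(a_1+t(a-a_1),a_2,\dots,a_d)$ is unimodular over $A[t]$. By Proposition
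\ref{homotopy} (i), we may thus assume that $a_1=a$.

The variety $X'=\operatorname{Spec}A/a$ is smooth and connected, with good
compactification $(H,H\cap D)$. Let $v'\in\Um_{d-1}(A/a)$ be the image of
$(a_2,\dots,a_d)$. Up to sign, $\xi$ is the push-forward of the analogous class
on the hyperplane $x_1=0$, and $v$ is transversal to this hyperplane. So the
push-forward of $\psi(v')$ to $X$ is $\pm\psi(v)=0$. By Proposition
\ref{lefschetz}, $\psi(v')=0$. By induction, $v'$ lies in the trivial orbit.
Elementary matrices lift from $A/a$ to $A$, so $v$ is equivalent to a row
$(a,1+ab_2,ab_3,\dots,ab_d)$. This row lies in the trivial orbit.
\end{proof}

\begin{cor}\label{modules}
Let $X=\operatorname{Spec}A$ be as in Theorem \ref{three} or Theorem
\ref{higher}. The map $\chi:GL_d(A)\to CH_0(X,1)$, which sends a matrix to the
value of $\psi$ on its first row, is a homomorphism. The isomorphism classes of
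stably free $A$-modules of rank $d-1$ correspond bijectively to the elements of
its cokernel. This cokernel is finite and is killed by $(d-1)!$. If $(Y,D)$ is a
good compactification, it is a quotient of $H_2(\Delta(D),\Z)/(d-1)!$.
\end{cor}

\begin{proof}
Stably free modules of rank $d$ are free, so the isomorphism classes in question
are the $GL_d(A)$-orbits on $\Um_d(A)$. By localization and homotopy invariance,
$$H^{d-1}\bigl((\A^d\setminus0)\times GL_d,\K_d\bigr)
=\Z\xi\oplus H^{d-1}(GL_d,\K_d).$$
Pull back $\xi$ by the action map, and find its two components by restricting to
$M=1$ and to $v=(1,0,\dots,0)$. This gives $\psi(vM)=\psi(v)+\chi(M)$. Hence
$\chi$ is a homomorphism, and the orbits correspond to its cokernel.

By Suslin's theorem \cite{S1}, if $v=(a_1,\dots,a_d)$ is unimodular, then
$(a_1,\dots,a_{d-1},a_d^{(d-1)!})$ is the first row of an invertible matrix. The
value of $\psi$ on this row is $(d-1)!\,\psi(v)$. So $(d-1)!$ kills the cokernel.
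The last assertion follows from Proposition \ref{finite} (ii).
\end{proof}

\begin{rema}
Suppose that $d\geq3$ and that no three components of the boundary of a good
compactification meet. Then $\Delta(D)$ is a graph. So $E_d(A)$ is transitive on
$\Um_d(A)$, and all stably free modules of rank $d-1$ are free. This applies to
the complement of a smooth hypersurface in $\P^d_\F$. More generally, it applies
to the complement of a smooth ample divisor in any smooth projective variety. We
need $p\neq2$ here, but not $p\geq d$.
\end{rema}

The following example shows that the bound in Corollary \ref{modules} is attained
by a non-zero group in every dimension $d\geq4$.

\begin{prop}\label{torus}
Let $p$ be odd, let $\varepsilon\in\F$ be a non-square, and let $d\geq4$. Put
$$A=\F[t,t^{-1},x_1,y_1,\dots,x_{d-1},y_{d-1}]\big/
(x_i^2-\varepsilon y_i^2-1)_{1\leq i\leq d-1}.$$
Then $\Um_d(A)/E_d(A)=\Z/2$, and there are exactly two isomorphism classes of
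stably free $A$-modules of rank $d-1$.
\end{prop}

\begin{proof}
Put $m=d-1$. The variety $X=\G_m\times T$ is a torus, and Frobenius acts on its
cocharacter lattice by $(1,-1,\dots,-1)$. Choose an invariant smooth projective
fan in which no cone contains two distinct conjugate rays \cite{CTHS}. It defines
a good compactification. The dual complex is the quotient of the sphere $S^m$ by
the above involution, that is, the suspension of $\R\P^{m-1}$. Its second
homology group is $\Z/2$.

We must show that $\chi=0$. By \cite{S2,Wi}, the $\K$-cohomology of $GL_N$ has a
basis of square-free monomials in classes $\rho_i\in H^{i-1}(GL_N,\K_i)$, and it
satisfies the K\"unneth formula. The $\rho_i$ are compatible with stabilization,
and on $GL_d$ the class $\rho_d$ is, up to sign, the pull-back of $\xi$. For
reasons of bidegree, $\rho_d$ is primitive. Hence $\chi$ factors through
$$K_1(X)=K_1(T)\oplus K_0(T)\cdot[t].$$
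The first summand contributes classes pulled back from $H^m(T,\K_{m+1})$, which
is zero by Lemma \ref{points}.

Each conic $x^2-\varepsilon y^2=1$ is the complement of a point of degree $2$ in
$\P^1$. So $T$ is open in $(\P^1)^m$, the group $K_0(T)$ is generated by line
bundles $\mathcal L$ coming from $(\P^1)^m$, and $CH_0(T)=\Z/2$. The class
$[\mathcal L]\cdot[t]$ is represented by the matrix $1+(t-1)e$, where $e$ is a
projector with image $\mathcal L$. The variety of projectors of rank one is an
affine bundle over a projective space. By the projective bundle formula, the
value of $\rho_d$ on this matrix is a multiple of $c_1(\mathcal L)^m$. On
$(\P^1)^m$ this zero-cycle has degree divisible by $m!$, so it vanishes in
$CH_0(T)$. Thus $\chi=0$.
\end{proof}

\begin{rema}
For $p$ odd and a smooth affine $\F$-variety of dimension $d\geq4$ not known to
have a good compactification, the injectivity of $\psi$ is not settled by our
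argument. By Proposition \ref{homotopy} (iii), it is a question about classes
supported on closed points. In characteristic $2$ the results of \S\S 2 and 3
remain valid, and the main missing ingredient is Theorem \ref{three}.
\end{rema}

\end{document}
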